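\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ball}{\overline{\mathbb B}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\tN}{\widetilde N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hypersurfaces with no minimal representative]{Incompressible hypersurfaces of closed hyperbolic manifolds need not have minimal representatives}
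\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Schoen--Yau and Sacks--Uhlenbeck, a $\pi_1$-injective surface of positive genus in a closed hyperbolic $3$-manifold is homotopic to a minimal immersion. Han and Jiang asked whether this extends to hypersurfaces of hyperbolic manifolds of higher dimension. We show that it fails in every dimension $d\geq5$, even for aspherical, convex cocompact hypersurfaces embedded in closed manifolds. Every closed arithmetic hyperbolic $d$-manifold of simplest type has a finite cover containing such a counterexample. Every minimal hypersurface of non-zero degree in the associated infinite cover has a larger Betti number than the given hypersurface. The proof combines a hyperbolization with prescribed dihedral angles and a pair of linked barriers.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic manifold of dimension $d=n+1$ and let $N$ be a closed, connected, oriented $n$-manifold. Call an immersion $f:N\to M$ \emph{incompressible} if it is injective on fundamental groups, and denote by $M_N$ the cover of $M$ associated to $f_*\pi_1(N)$. When $N$ is aspherical, $f$ lifts to a homotopy equivalence $N\to M_N$. Then $H_n(M_N;\Z)$ is generated by $[N]$, so every map from a closed oriented $n$-manifold to $M_N$ has a \emph{degree}.

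\subsection{Minimal representatives}

For $d=3$, an incompressible aspherical surface is homotopic to a minimal immersion, by the work of Schoen--Yau \cite{SY} and Sacks--Uhlenbeck \cite{SU}. Han and Jiang asked for the higher-dimensional statement.

\begin{question}[{\cite[Question 5.17]{HJ}}]\label{q}
Does the homotopy class of a $\pi_1$-injective hypersurface of a hyperbolic manifold contain a minimal hypersurface?
\end{question}

There are trivial exceptions, such as a small sphere or the cross-section of a cusp, and these occur already for $d=3$. The substance of the question is the case where $M$ is closed and $N$ is aspherical. We answer it negatively in that case for all $d\geq5$. Below, $b_p$ denotes the $p$-th Betti number.

\begin{theorem}\label{main}
Let $M$ be a closed arithmetic hyperbolic manifold of simplest type and of dimension $d=n+1\geq5$, and let $2\leq p\leq n-2$. There exist a closed, connected, oriented, aspherical smooth $n$-manifold $N$ and an incompressible immersion $f:N\to M$ with the following properties.
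\begin{enumerate}
\item The group $f_*\pi_1(N)$ is convex cocompact, and $f$ lifts to an embedding in a finite cover of $M$.
\item Let $\Sigma$ be a closed oriented smooth $n$-manifold and $u:\Sigma\to M_N$ a continuous map of non-zero degree. Suppose that $u$ is a minimal immersion or, more generally, that its image lies in the support of a compactly supported stationary $n$-varifold. Then
\[ b_p(\Sigma)>b_p(N). \]
\end{enumerate}
Both properties also hold for every connected finite cover of $N$.
\end{theorem}

A minimal immersion homotopic to $f$ would lift to $M_N$ with degree one. Taking $\Sigma=N$ in (2), we obtain:

\begin{corollary}
In every dimension $d\geq5$ there is a closed hyperbolic manifold containing an embedded, aspherical, incompressible hypersurface $N$ such that neither $N$ nor any finite cover of $N$ is homotopic to a minimal immersion.
\end{corollary}

Since the obstruction is homological, it cannot be removed by changing the smooth structure of $N$ or by allowing singularities. In even dimensions every arithmetic hyperbolic manifold is of simplest type.

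The hypersurfaces are supplied by our second result.

\begin{theorem}\label{approx}
Let $M=\Hyp^d/\Gamma$ be a closed arithmetic hyperbolic manifold of simplest type, with $d\geq3$. Let $W\subset\partial_\infty\Hyp^d$ be a smoothly embedded closed $(d-1)$-ball, and let $K_+\subset\operatorname{int}W$ and $K_-\subset\partial_\infty\Hyp^d\setminus W$ be compact. Then there are an orientation-preserving convex cocompact subgroup $\Delta<\Gamma$ and a closed oriented smooth hypersurface $N$ embedded in $\Hyp^d/\Delta$ such that:
\begin{enumerate}
\item the inclusion of $N$ is a homotopy equivalence;
\item the limit set of $\Delta$ is disjoint from $K_+\cup K_-$;
\item every geodesic from $K_-$ to $K_+$ has intersection number $\pm1$ with the preimage of $N$ in $\Hyp^d$.
\end{enumerate}
\end{theorem}

By (3), the limit set separates $K_+$ from $K_-$. Hence such limit sets approximate $\partial W$ arbitrarily well in the Hausdorff distance.

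\subsection{Comparison with earlier work}

For domains of dimension at least three, White \cite{Wh84} reduced the minimization of volume in a homotopy class to a homological problem. The competing maps may collapse part of the domain onto a set of lower dimension, so this does not produce minimal immersions. That homological minimizers can have extra topology does not decide Question \ref{q} either. It happens already in quasi-Fuchsian $3$-manifolds, as Anderson \cite{An} showed, and there a minimal representative exists nonetheless. One has to exclude all minimal hypersurfaces of the given type, including unstable and non-embedded ones.

On the side of constructions, Han and Jiang \cite{HJ} obtain nearly geodesic hypersurfaces in arithmetic manifolds by cutting and regluing totally geodesic ones at small angles. Convex cocompact groups of $\Hyp^5$ that have a $3$-sphere as limit set, but are not virtually lattices of $\Hyp^4$, were found by Lee--Marquis \cite{LM} and Douba \cite{Do}. We need in addition to prescribe the shape of the limit set, in every dimension.

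\subsection{Method and outline}

The idea is to choose the limit set first, so that the maximum principle confines all minimal hypersurfaces to a region with non-trivial topology. There are three steps.

\begin{itemize}
\item In Section \ref{sec:exist} we approximate the cone over $W$ near its apex by a polyhedral ball tiled by parallelepipeds. We replace each tile by hyperbolic polyhedra with the same dihedral angles, cut out by congruence conditions. This is a variant of the strict hyperbolization of Charney and Davis \cite{CD}, in which the angles are right. As in \cite{GT,On}, the pieces are taken very wide. The use of congruences to control intersections of hyperplanes follows \cite{CD,BHW}.

\item In \S\S\ref{sec:max}--\ref{sec:link} we choose $W$ so that all minimal hypersurfaces avoid two linked spheres, one on each side. The barriers are hyperbolic versions of the indefinite quadratic forms of Hildebrandt \cite{Hi} and Dierkes \cite{Di}. The idea of forcing topology through the shape of a hull goes back to Almgren and Thurston \cite{AT}.

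\item In \S\ref{sec:proof} we show that a hypersurface separating two linked spheres carries a cohomology class which does not come from $M_N$.
\end{itemize}

Section \ref{sec:prelim} collects the results that we quote.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic space}\label{sec:hyp}

We view $\Hyp^d$ as the upper sheet of $\{\ip XX=-1\}$ in $\R^{d,1}$. Given a base point $o$, we take coordinates in which $o=(1,0,\dots,0)$ and write $\R^d=o^\perp$. The Klein model $X\mapsto(X_1,\dots,X_d)/X_0$ identifies $\Hyp^d\cup\partial_\infty\Hyp^d$ with the closed unit ball $\Ball\subset\R^d$, and $\partial_\infty\Hyp^d$ with $\Sph^n$. A linear or quadratic form on $\R^{d,1}$ has a well-defined sign at each point of $\Ball$.

We use the local-to-global principle for quasi-geodesics together with the Morse lemma \cite[Chapter 3]{CDP}.

\begin{proposition}\label{ltg}
For every $\kappa\geq1$ there are $r_0$ and $\kappa'$ with the following property. Suppose that a unit speed path in $\Hyp^d$, from $X$ to $Y$, is $\kappa$-bi-Lipschitz on each subinterval of length at most $r_0$. Then its length is at most $\kappa'\dist(X,Y)+\kappa'$, and it is at Hausdorff distance at most $\kappa'$ from the segment $[X,Y]$.
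\end{proposition}

Recall also that the convex hull of a $\kappa'$-quasiconvex subset of $\Hyp^d$ lies within a distance of that subset depending only on $\kappa'$ and $d$.

\subsection{Arithmetic manifolds of simplest type}\label{sec:arith}

A closed manifold $\Hyp^d/\Gamma$ is \emph{arithmetic of simplest type} if it arises as follows. Let $k\subset\R$ be a totally real number field with ring of integers $\cO$. Take a $k$-structure on the quadratic space $\R^{d,1}$ which is anisotropic over $k$ and positive definite under all the other embeddings of $k$. Let $L$ be an $\cO$-lattice in it with $\ip LL\subset\cO$. Then $\Gamma$ is required to be commensurable with the group $\mathrm O^+(L)$ of isometries of $\Hyp^d$ preserving $L$. For an integer $m\geq1$, let $\Gamma_m<\mathrm O^+(L)$ be the finite index subgroup acting trivially on $L/mL$.

For fixed $a>0$, only finitely many $x\in L$ with $\ip xx=a$ have $x^\perp$ meeting a given compact subset of $\Hyp^d$. Indeed, these vectors are bounded under every embedding of $k$.

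We choose $o$ proportional to a vector of $L$. We fix a basis of $\R^d=o^\perp$ consisting of vectors of $L$, and let $E\subset L$ be its $\Z$-span. The dual lattice is $E^*=\{v\in\R^d:\ip vE\subset\Z\}$.

\begin{theorem}[Bergeron--Haglund--Wise \cite{BHW}]\label{bhw}
Every convex cocompact subgroup $\Delta$ of such a group $\Gamma$ is separable. Hence, by \cite{Sc}, every compact subset of $\Hyp^d/\Delta$ embeds in an intermediate finite cover of $\Hyp^d/\Gamma$.
\end{theorem}

\subsection{Stationary varifolds}

The image of a proper minimal immersion is the support of a stationary varifold. The only property of varifolds that we need is the following case of White's maximum principle \cite{Wh10}. For immersions it is the second derivative test.

\begin{theorem}\label{white}
Let $V$ be the support of a stationary $n$-varifold in $\Hyp^{n+1}$. Let $Q$ be a smooth function whose restriction to $V$ has a maximum at $X$, with $\nabla Q(X)\neq0$. Then the trace of $\Hess Q$ on $\nabla Q(X)^\perp$ is non-positive.
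\end{theorem}

\subsection{Polyhedral cones and smoothing}

\begin{lemma}\label{cone}
Let $d\geq3$, and let $Z\subset\Hyp^d$ be the cone from $o$ over a spherical polyhedron which is a PL $(d-2)$-sphere. Let $d_Z$ be its path metric. There is $\kappa\geq1$ such that $d_Z\leq\kappa\dist$, and $(Z,d_Z)$ is $\kappa$-bi-Lipschitz to $\Hyp^n$.
\end{lemma}

\begin{proof}
The base of the cone is bi-Lipschitz to a round sphere, and the metric of $Z$ is $dr^2+\sinh^2r\,d\theta^2$. This gives the second claim. For the first, two points at radii $r,r'$ have distance $D$ given by
\[ \sinh^2\frac D2=\sinh^2\frac{r-r'}2+\sinh r\,\sinh r'\,\sin^2\frac\theta2. \]
For $D=\dist$, the number $\theta$ is the angle between the points. For $D=d_Z$, it is their path distance in the base, truncated at $\pi$. On a compact connected polyhedron these two quantities have ratio bounded by some $\kappa$. Thus $\sinh(d_Z/2)\leq\kappa\sinh(\dist/2)\leq\sinh(\kappa\dist/2)$.
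\end{proof}

To pass from polyhedral to smooth hypersurfaces we use the Cairns--Hirsch product theorem \cite[Part I]{HM}.

\begin{theorem}\label{product}
Let $N_0$ be a closed PL manifold. Then $N_0\times\R$, with any smooth structure compatible with its PL structure, is diffeomorphic to $N\times\R$ for some smoothing $N$ of $N_0$.
\end{theorem}

\section{Existence of hypersurfaces with prescribed limit set}\label{sec:exist}

In this section we prove Theorem \ref{approx}, and we keep its notation throughout.

\subsection{A ball tiled by parallelepipeds}

Take a smooth triangulation of $\Sph^n$ in which $W$ is a subcomplex. By secant approximation \cite[\S\S8--10]{Mu}, a fine subdivision of it is close to a triangulation by spherical simplices. We perturb the vertices of the latter to directions of vectors of $E^*$. This replaces $W$ by a PL ball $W'$ made of rational spherical simplices, still with $K_+\subset\operatorname{int}W'$ and $K_-\cap W'=\emptyset$.

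The cones over the simplices of $W'$ form a rational fan. Every rational fan has a refinement in which each cone is generated by part of a basis of the lattice \cite[Theorem 11.1.9]{CLS}. Fix such a refinement $\cF$. A \emph{type} is the set $\tau\subset E^*$ of primitive generators of a cone of $\cF$. The empty set is a type.

For disjoint $\rho,\tau$ such that $\rho\cup\tau$ is a type, define the \emph{tile} of type $\tau$
\[ c(\rho,\tau)=\sum_{v\in\rho}v+\sum_{v\in\tau}[0,1]\,v\ \subset\R^d. \]
Its faces are the tiles $c(\rho\cup\rho',\sigma)$ with $\sigma\subset\tau$ and $\rho'\subset\tau\setminus\sigma$. The tiles form a polyhedral complex $P$.

The simplices with vertices $0,\sum_{v\in\rho_1}v,\dots,\sum_{v\in\rho_j}v$, for chains $\rho_1\subset\dots\subset\rho_j$ of non-empty types, triangulate $P$ as the cone over the barycentric subdivision of $W'$. So $P$ is a PL $d$-ball, and its boundary $\partial P$ is a union of tiles.

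For a tile $c$, let $T_c$ be the tangent cone of $P$ at a relative interior point of $c$. If $c\subset\partial P$, let $Z_c$ be the tangent cone of $\partial P$ there. Through the Klein model we regard both as cones in $\Hyp^d$ with apex $o$. In particular, $Z_{\{0\}}$ is the cone over $\partial W'$. Fix $\kappa$ so that Lemma \ref{cone} holds for all the $Z_c$.

\subsection{Frames and walls}

For a type $\tau$, put $\tau^\perp=\{e\in E:\ip ev=0\text{ for all }v\in\tau\}$. Since $\tau$ is part of a basis of $E^*$, we can fix vectors $e^\tau_v\in E$ with $\ip{e_v^\tau}{w}=\delta_{vw}$ for $v,w\in\tau$. Then for every $\sigma\subset\tau$,
\begin{equation}\label{split}
\sigma^\perp=\tau^\perp\oplus\bigoplus_{v\in\tau\setminus\sigma}\Z\,e_v^\tau.
\end{equation}
Let $m$ be a large integer, to be chosen later.

\begin{definition}
A \emph{frame} of type $\tau$ is an additive map $\phi:\tau^\perp\to L$ which preserves scalar products and satisfies $\phi(e)-e\in mL$ for all $e\in\tau^\perp$. It determines the totally geodesic subspace $H_\phi=\Hyp^d\cap\phi(\tau^\perp)^\perp$, of dimension $|\tau|$.

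A \emph{wall} of $\phi$ with \emph{label} $v\in\tau$ is a frame $\psi$ of type $\tau\setminus\{v\}$ which extends $\phi$. We also refer to the hyperplane $H_\psi$ of $H_\phi$ as the wall. Its \emph{positive side} is $\{X\in H_\phi:\ip X{\psi(e_v^\tau)}>0\}$.
\end{definition}

The positive side does not depend on the choice of $e_v^\tau$. By \S\ref{sec:arith}, a compact set meets $H_\phi$ for only finitely many frames $\phi$. The group $\Gamma_m$ acts on frames by composition.

\begin{lemma}\label{helly}
Given $R>0$, the following holds for all large $m$. Let $\psi_1,\dots,\psi_j$ be distinct walls of a frame $\phi$ of type $\tau$, all meeting one ball of radius $R$. Then their labels $v_1,\dots,v_j$ are distinct, and they have a unique common extension to a frame of type $\tau\setminus\{v_1,\dots,v_j\}$.
\end{lemma}

\begin{proof}
Write $e_i=e^\tau_{v_i}$ and $x_i=\psi_i(e_i)$. Then
\[ \ip{x_i}{x_l}-\ip{e_i}{e_l}\in m\cO. \]
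The hyperplanes $x_i^\perp$ and $x_l^\perp$ are at distance at most $2R$, so $|\ip{x_i}{x_l}|\leq|e_i||e_l|\cosh2R$. The other Galois conjugates of $\ip{x_i}{x_l}$ are bounded by the Cauchy--Schwarz inequality, because $\ip{x_i}{x_i}=\ip{e_i}{e_i}$. The vectors $e_v^\tau$ form a finite set, so these bounds depend only on $R$ and on the fixed data. A non-zero element of $m\cO$ has a conjugate of absolute value at least $m$. Hence for large $m$ we have $\ip{x_i}{x_l}=\ip{e_i}{e_l}$ for all $i,l$.

If $v_i=v_l$, then $x_i-x_l$ is isotropic, hence zero, and $\psi_i=\psi_l$. So the labels are distinct. By \eqref{split}, the assignments $e_i\mapsto x_i$ extend $\phi$ to a unique additive map on $(\tau\setminus\{v_1,\dots,v_j\})^\perp$. This map preserves scalar products and satisfies the congruence, so it is a frame.
\end{proof}

From now on $m$ is large enough for Lemma \ref{helly} to hold with some $R>0$. In particular, the walls of $\phi$ through a point are in general position.

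Suppose that a frame $\psi$ of type $\sigma$ extends $\phi$. By the lemma, a wall of $\phi$ meeting $H_\psi$ is of one of two kinds. If its label is in $\tau\setminus\sigma$, it is a restriction of $\psi$ and contains $H_\psi$. If its label is in $\sigma$, it cuts $H_\psi$ along a wall of $\psi$, with the same label and the same positive side. Conversely, every wall of $\psi$ arises in this way, as one sees by restricting it.

A \emph{cell} of $\phi$ is the closure of a component of the complement in $H_\phi$ of the walls of $\phi$. It is a convex polyhedron, possibly with infinitely many faces. We regard $\phi$ and its type as part of the data of the cell. The previous paragraph gives:

\begin{lemma}\label{faces}
The faces of the cells of $\phi$ are the cells of the frames extending $\phi$. If $\psi$ is such a frame, of type $\sigma\subset\tau$, then each cell of $\psi$ is a face of exactly $2^{|\tau\setminus\sigma|}$ cells of $\phi$. There is one for each choice of sides of the walls of $\phi$ containing $H_\psi$.\qed
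\end{lemma}

\subsection{The hyperbolized complex}

For every tile $c=c(\rho,\tau)$ and every cell $F$ of type $\tau$, take a copy $(c,F)$ of $F$. Let $F'$ be a face of $F$, of type $\sigma$. Let $\rho'$ be the set of those $v\in\tau\setminus\sigma$ for which $F$ lies on the negative side of the wall with label $v$ containing $F'$. We identify this face of $(c,F)$ with
\[ \big(c(\rho\cup\rho',\sigma),\,F'\big). \]
These identifications are compatible with passing to faces of faces, because positive sides are preserved under restriction. They define a polyhedral complex $\cP$. Let $\cN$ be the subcomplex formed by the $(c,F)$ with $c\subset\partial P$. We give the components of $\cP$ and of $\cN$ their own path metrics. Lemma \ref{faces} implies:
\begin{equation}\label{star}
\text{if $c'$ is a face of $c$, then each $(c',F')$ is a face of exactly one $(c,F)$.}
\end{equation}

The inclusions of the cells define a proper $\Gamma_m$-equivariant map $\iota:\cP\to\Hyp^d$ which preserves lengths of paths. In particular, $\Gamma_m$ acts cocompactly on $\cN$. The inclusion $E\subset L$ is a frame of empty type, whose only cell is $\{o\}$. It gives a vertex $z_o=(\{0\},\{o\})$ of $\cN$.

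\subsection{Local models at large scale}

\begin{proposition}\label{local}
Given $r>0$, the following holds for all large $m$. For every $z\in\cN$ there are $z'\in\cN$, a radius $t\geq d_{\cN}(z,z')+r$, a tile $c\subset\partial P$ and an isometry $g$ of $\Hyp^d$ with $g(o)=\iota(z')$, such that $\iota$ restricts to a homeomorphism
\[ B_{\cN}(z',t)\longrightarrow g\big(Z_c\cap B(o,t)\big). \]
For $z=z_o$ one can take $z'=z_o$, $t=2r$, $c=\{0\}$ and $g=\mathrm{id}$. The same statement holds for $\cP$, with arbitrary tiles $c$ and with $T_c$ in place of $Z_c$.
\end{proposition}

\begin{proof}
We treat $\cN$; the proof for $\cP$ is identical. Write $|e|_\tau$ for the norm of the orthogonal projection of $e\in\R^d$ to the span of $\tau$. For $v\in\sigma\subset\tau$ we have $|e_v^\tau|_\sigma\neq0$, since $\ip{e_v^\tau}{v}=1$. Choose $b\geq0$ such that $|e_v^\tau|_\tau\leq\exp(b)\,|e_v^\tau|_\sigma$ in all these cases. Take $m$ so that Lemma \ref{helly} holds with $R=2^d(r+b)$.

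A point $z'$ lies in the relative interior of a unique $(c,F)$, where $F$ is a cell of a frame $\psi$ of some type $\sigma$. Put $X=\iota(z')$. Define the \emph{depth} of $z'$ as the distance from $X$ to the walls of $\psi$, or $\infty$ if there are none.

\smallskip
\emph{Step 1: if $t\leq R$ and $z'$ has depth at least $t+b$, then $B_\cN(z',t)$ has the stated form.}
The map $\psi$ and the assignment $o\mapsto X$ together preserve scalar products, so they extend to an isometry $g$. Let $c_1\subset\partial P$ be a tile containing $c$, of type $\tau$. By \eqref{star}, exactly one $(c_1,F_1)$ contains $z'$. Here $F_1$ is a cell of $\phi=\psi|_{\tau^\perp}$.

The tangent cone of $c_1$ along $c$ is defined by the equations $\ip{\cdot}{e}=0$ for $e\in\tau^\perp$, and by a sign condition on $\ip{\cdot}{e_v^\tau}$ for each $v\in\tau\setminus\sigma$. By the gluing rule, $g$ maps it onto the orthant of $H_\phi$ which contains $F_1$ and is bounded by the walls through $X$.

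We claim that no other wall of $\phi$ meets $B(X,t)$. Suppose that one does, at distance $D<t$ from $X$. Apply Lemma \ref{helly} to it and to the walls through $X$. Its label $v$ then lies in $\sigma$, and it cuts $H_\psi$ along a wall $\psi'$ of $\psi$. Let $D'$ be the distance from $X$ to $H_{\psi'}$, and put $x=\psi'(e_v^\tau)$. Since $\psi'$ preserves scalar products,
\[ \sinh D=\frac{|\ip Xx|}{|e_v^\tau|_\tau},\qquad \sinh D'=\frac{|\ip Xx|}{|e_v^\tau|_\sigma}. \]
So $\sinh D'\leq\exp(b)\sinh D\leq\sinh(D+b)$. Thus $D'<t+b$, contrary to the assumption on the depth.

Let $U\subset\cN$ be the union of the sets $F_1\cap B(X,t)$, over all $(c_1,F_1)$ in $\cN$ containing $z'$. By the claim, $\iota$ maps $U$ homeomorphically onto $g(Z_c\cap B(o,t))$. Also by the claim, every face of $F_1$ meeting $B(X,t)$ contains $z'$. So $U$ is open and closed in $\cN\cap\iota^{-1}(B(X,t))$, and therefore $U=B_\cN(z',t)$. Since $z_o$ has infinite depth, this also proves the assertion about $z_o$.

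\smallskip
\emph{Step 2: choice of $z'$.}
Put $t_j=2^j(r+b)$ and $z_0=z$. If $z_j$ has depth at least $t_j$, stop. Otherwise let $z_{j+1}$ be a nearest point to $z_j$ on the boundary of its cell. The dimension of the cell drops at each step, so we stop at some $j\leq d$. Then
\[ d_\cN(z,z_j)\leq t_0+\dots+t_{j-1}=t_j-b-r, \]
and Step 1 applies with $z'=z_j$ and $t=t_j-b$.
\end{proof}

In particular, $\cP$ is a PL $d$-manifold with boundary $\cN$, and $\iota$ is locally injective.

\subsection{Proof of Theorem \ref{approx}}

We take $r$ large, and then $m$ as in Proposition \ref{local}. The constants $\kappa,\kappa',\kappa''$ below do not depend on $r$ or $m$. Let $\tN$ be the component of $\cN$ containing $z_o$. It is a proper geodesic space.

\smallskip
\emph{The map $\iota$ embeds $\tN$ quasi-isometrically.}
Two points of $\tN$ at distance less than $r$ have the same distance in the model cone given by Proposition \ref{local}, because a shorter path in the model would lift to $\tN$. By Lemma \ref{cone}, the image under $\iota$ of a geodesic of $\tN$ is therefore $\kappa$-bi-Lipschitz on subintervals of length less than $r$. For $r>r_0$, Proposition \ref{ltg} gives
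\begin{equation}\label{qi}
d_{\tN}(z,w)\leq\kappa'\dist(\iota z,\iota w)+\kappa'.
\end{equation}
If moreover $r>\kappa'$, two points with the same image are at distance less than $r$, and hence coincide. We may thus regard $\tN$ as a properly embedded, $\kappa'$-quasiconvex subset of $\Hyp^d$. Its convex hull lies in a $\kappa''$-neighbourhood of it.

\smallskip
\emph{The manifold $\tN$ is contractible.}
By Proposition \ref{local} and Lemma \ref{cone}, a subset of $\tN$ of diameter $D<r/\kappa^2$ can be contracted inside a subset of diameter at most $2\kappa^2D$.

Consider a map $\Sph^j\to\tN$ with $j\leq n$, and extend it to a map from the $(j+1)$-ball to the convex hull of $\tN$. Triangulate the ball so that the image of each simplex has diameter at most $1$. Keep the given map on the boundary, and send each interior vertex to a nearest point of $\tN$. By \eqref{qi}, the part of the new map defined so far on any simplex has diameter at most $\kappa'(2\kappa''+2)$ in $\tN$.

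Now extend over the skeleta one at a time. There are at most $n+1$ steps, and each multiplies the bound on the diameters by a factor depending only on $\kappa$ and $n$. So all the extensions exist if $r$ is large. Hence $\pi_j(\tN)=0$ for $j\leq n$. As $\tN$ has dimension $n$, it is contractible.

\smallskip
\emph{The position of $\tN$.}
The ball $B_{\tN}(o,2r)$ equals $Z_{\{0\}}\cap B(o,2r)$. Any other point $z\in\tN$ is joined to $o$ by a geodesic of $\tN$ passing through a point $z_1\in Z_{\{0\}}$ with $\dist(o,z_1)=r$. The segment $[o,z]$ passes within $\kappa'$ of $z_1$. So the angle at $o$ between $z$ and $z_1$ is at most
\[ \varepsilon=\arcsin(\sinh\kappa'/\sinh r). \]
Thus $\tN$ lies in the cone over the closed $\varepsilon$-neighbourhood of $\partial W'$. For large $r$, this neighbourhood misses $K_+\cup K_-$.

It follows that $\tN$ does not accumulate on $K_+\cup K_-$. Moreover, for $\xi_\pm\in K_\pm$, the union of the rays from $o$ to $\xi_-$ and to $\xi_+$ meets $\tN$ only at $o$, where it passes from one side of $Z_{\{0\}}$ to the other. Its intersection number with $\tN$ is therefore $\pm1$. The same holds for the geodesic from $\xi_-$ to $\xi_+$, which is homotopic to it with fixed endpoints.

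\smallskip
\emph{The quotient.}
The stabilizer of $\tN$ in $\Gamma_m$ acts cocompactly on $\tN$. Let $\Delta$ be a finite index subgroup of it which lies in $\Gamma$ and preserves the orientations of $\Hyp^d$ and $\tN$. By \eqref{qi}, $\Delta$ is convex cocompact, and its limit set is the accumulation set of $\tN$ at infinity. The quotient $N_0=\tN/\Delta$ is a closed oriented PL manifold embedded in $\Hyp^d/\Delta$. Its inclusion is a homotopy equivalence, since $\tN$ is contractible.

Finally, $N_0$ is a compact boundary component of $\cP/\Delta$. The map $\cP/\Delta\to\Hyp^d/\Delta$ is locally injective, and injective on $N_0$. So it embeds a collar of $N_0$. The interior of this collar is an open subset of $\Hyp^d/\Delta$ which is PL homeomorphic to $N_0\times\R$. Its PL structure comes from geodesic triangulations, so it is compatible with the smooth structure. By Theorem \ref{product}, this open set is diffeomorphic to $N\times\R$ for a smoothing $N$ of $N_0$. The hypersurface $N\times\{0\}$ is homologous to $N_0$ and has all the required properties.\qed

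\section{Minimal hypersurfaces and linked barriers}

We now choose $W$ and $K_\pm$ so that every minimal hypersurface of non-zero degree in $\Hyp^d/\Delta$ has extra homology.

\subsection{Maximum principle for quadratic forms}\label{sec:max}

\begin{definition}
A \emph{barrier} is a function $Q$ on $\R^{d,1}$ of one of two kinds. Either $Q=\ip{\cdot}{e}$ with $e$ spacelike, or
\[ Q=|x|^2-\tfrac1d|z|^2 \]
in some Lorentz orthonormal coordinates $(X_0,x,z)\in\R\times\R^j\times\R^{d-j}$ with $j\geq2$.
\end{definition}

\begin{lemma}\label{barrier}
Let $V\subset\Hyp^d$ be the support of a stationary $n$-varifold. Let $Q$ be a barrier which is negative at all accumulation points of $V$ in $\Sph^n$. Then $Q\leq0$ on $V$.
\end{lemma}

\begin{proof}
The set $V\cap\{Q\geq0\}$ is compact. So if the conclusion fails, $Q|_V$ attains a positive maximum. By Theorem \ref{white}, it suffices to show that wherever $Q>0$ on $\Hyp^d$, we have $\nabla Q\neq0$ and $\Hess Q$ has positive trace on $\nabla Q^\perp$.

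For linear $Q$ this holds because $|\nabla Q|^2=\ip ee+Q^2$ and $\Hess Q$ is $Q$ times the metric.

For quadratic $Q$, write $Q(X)=\ip{JX}X$, where $J$ is diagonal with entries $0$, $1$ and $-1/d$ on the three factors. On $\Hyp^d$ we have
\[ \tfrac12\nabla Q=JX+QX,\qquad \tfrac12\Hess Q(Y,Y)=\ip{JY}Y+Q|Y|^2. \]
Put $a=\ip{J^2X}X\geq0$, and note that $\ip{J^3X}X\leq a$. Then $|\frac12\nabla Q|^2=a+Q^2>0$. For $\nu=\nabla Q/|\nabla Q|$ and $Q>0$,
\[ \ip{J\nu}\nu=\frac{\ip{J^3X}X+2aQ+Q^3}{a+Q^2}\leq1+2Q. \]
The trace of $\ip{J\cdot}{\cdot}$ on $T_X\Hyp^d$ is $\tr J+Q$. Hence
\[ \tfrac12\tr_{\nu^\perp}\Hess Q=\tr J+Q-\ip{J\nu}\nu+nQ\geq j-1-\frac{d-j}d+(n-1)Q>0.\qedhere \]
\end{proof}

\subsection{Two linked spheres}\label{sec:link}

Let $p$ be as in Theorem \ref{main} and put $q=n-p$, so that $p,q\geq2$. We use coordinates $(X_0,x,y,h)\in\R\times\R^p\times\R^q\times\R$, with $X_0=1$ in the Klein model. For $0<s<1$, consider the relative boundaries
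\[ A=\partial\big(\Ball\cap\{y=0,\ h\geq-s\}\big),\qquad B=\partial\big(\Ball\cap\{x=0,\ h\leq s\}\big). \]
The $p$-sphere $A$ is the union of the flat disc $A_0=\Ball\cap\{y=0,\,h=-s\}$ and the disc at infinity $A_\infty=A\cap\Sph^n$. Likewise, the $q$-sphere $B$ is a union $B_0\cup B_\infty$.

The two spheres could meet only on the axis $\{x=y=0\}$. There $A$ has the points $h=-s,1$, and $B$ has the points $h=-1,s$. So they are disjoint. The sphere $B$ meets the $(p+1)$-ball bounded by $A$ only at $(0,0,s)$, and transversely. Hence \emph{$A$ and $B$ have linking number $\pm1$ in $\R^d$}.

The linear forms $\ell_\pm=(h\pm sX_0)/\sqrt{1-s^2}$ are obtained from $h$ by Lorentz boosts. Therefore
\[ Q_A=|x|^2-\tfrac1d\big(|y|^2+\ell_+^2\big),\qquad Q_B=|y|^2-\tfrac1d\big(|x|^2+\ell_-^2\big) \]
are barriers. Define compact subsets of $\Sph^n$ by
\[ U_A=\{Q_A\geq0\},\quad U_B=\{Q_B\geq0\},\quad K_+=U_A\cup A_\infty,\quad K_-=U_B\cup B_\infty. \]

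\begin{lemma}\label{ball}
For $s$ close to $1$, there is a smoothly embedded closed $n$-ball $W\subset\Sph^n$ with $K_+\subset\operatorname{int}W$ and $K_-\cap W=\emptyset$.
\end{lemma}

\begin{proof}
On $U_A$ we have $|h+s|\leq\sqrt{d(1-s^2)}$, and on $U_B$ the same bound holds for $|h-s|$. So $U_A\cap U_B=\emptyset$ for $s$ close to $1$. The set $U_A$ misses $\{x=0\}$, which contains $B_\infty$. The set $U_B$ misses $\{y=0\}$, which contains $A_\infty$. Thus $K_+\cap K_-=\emptyset$.

The map $\big(x/|x|,\,(y,\ell_+)/|x|\big)$ identifies $\Sph^n\setminus\{x=0\}$ with $\Sph^{p-1}\times\R^{q+1}$. It sends $U_A$ to the product of $\Sph^{p-1}$ with the closed ball of radius $\sqrt d$. It sends $A_\infty\setminus\{x=0\}$ to the product of $\Sph^{p-1}$ with a ray from the origin.

Let $W_0$ be a smooth $n$-ball which contains the disc $A_\infty$ in its interior and is thin enough to miss $K_-$. Its interior contains $\Sph^{p-1}\times\{|\zeta|\leq\eta\}$ for some small $\eta>0$. Take a radial diffeomorphism of $\R^{q+1}$ which expands the ball of radius $\eta$ onto the ball of radius $\sqrt d$, and is supported in a slightly larger ball. The induced diffeomorphism of $\Sph^n$ preserves $A_\infty$ and fixes $K_-$ pointwise. The image of $W_0$ is the required ball.
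\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Apply Theorem \ref{approx} to the sets of Lemma \ref{ball}. We obtain $\Delta$ and $N$, and we let $\Lambda$ be the limit set of $\Delta$.

\smallskip
\emph{A set containing all minimal hypersurfaces.}
Let $\cK\subset\Ball$ be the intersection of the sets $\{Q\leq0\}$, over all barriers $Q$ which are negative on $\Lambda$. It is compact and $\Delta$-invariant. Let $\Delta'<\Delta$ have finite index. A compactly supported stationary varifold in $\Hyp^d/\Delta'$ lifts to a stationary varifold in $\Hyp^d$ whose support accumulates only on $\Lambda$. By Lemma \ref{barrier}, this support lies in $\cK$.

We claim that $\cK$ misses $A\cup B$. The linear barriers give $\cK\cap\Sph^n=\Lambda$, so $\cK$ misses $A_\infty$. Since $\Lambda\cap U_A=\emptyset$, the barrier $Q_A$ is negative on $\Lambda$. On $A_0$ we have $Q_A=|x|^2$, so $\cK$ can meet $A_0$ only at its centre. If $g$ is a small non-trivial translation along a geodesic of $A_0$ through the centre, then $Q_A\circ g$ is still negative on $\Lambda$, and it is positive at the centre. So $\cK\cap A=\emptyset$. The same argument applies to $B$.

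\smallskip
\emph{Two differential forms.}
Choose $t_0<1$ so that the Euclidean dilates $tA$ and $tB$ miss $\cK$ for all $t\in[t_0,1]$. Then $A'=t_0A$ and $B'=t_0B$ are spheres in $\Hyp^d$ with linking number $\pm1$. Take disjoint connected neighbourhoods of them which miss $\cK$. In these neighbourhoods, choose compactly supported closed forms $\omega_A$ and $\omega_B$ which are Poincar\'e dual to $A'$ and $B'$. Their degrees are $q+1$ and $p+1$.

The compactly supported cohomology of $\Hyp^d$ vanishes in degrees less than $d$. So there are a $p$-form $\alpha$ and a $q$-form $\beta$, both compactly supported, with $d\alpha=\omega_B$ and $d\beta=\omega_A$. The linking number gives
\begin{equation}\label{lk}
\int_{\Hyp^d}d\alpha\wedge\beta=\pm1.
\end{equation}

Let $\Omega\subset\Hyp^d$ be an open metric ball containing the supports of $\alpha$ and $\beta$. By residual finiteness, $\Omega$ embeds in the quotient of $\Hyp^d$ by some finite index subgroup of $\Delta$. We replace $\Delta$ by this subgroup and $N$ by the corresponding cover. This changes neither $\Lambda$ nor $\cK$, and the conclusions of Theorem \ref{approx} still hold.

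Let $f:N\to M$ be the projection, so that $M_N=\Hyp^d/\Delta$. Part (1) of the theorem follows from Theorem \ref{bhw}. We now regard $\alpha$ and $\beta$ also as forms on $M_N$, supported in the embedded ball $\Omega$.

\smallskip
\emph{A non-zero cup product.}
Let $u:\Sigma\to M_N$ be as in part (2), of degree $\delta\neq0$. Its image lies in $(\cK\cap\Hyp^d)/\Delta$.

The axis $\{x=y=0\}$ is a geodesic from $K_-$ to $K_+$. Its endpoints are not in $\Lambda$, so it projects to a proper line in $M_N$. By Theorem \ref{approx}(3), this line has intersection number $\pm1$ with $N$. Hence it has intersection number $\pm\delta$ with $u$. The rays $h\leq-t_0$ and $h\geq t_0$ of the axis miss $\cK$, and they start on $B'$ and $A'$ respectively.

After a small homotopy we may assume that $u$ is smooth, and that its image still misses the projections of these two rays and the supports of $d\alpha$ and $d\beta$. We may also assume that it misses the projections of $A'$, $B'$ and of fixed connected compact sets joining each sphere to the support of its dual form. In particular, $u^*\alpha$ and $u^*\beta$ are closed.

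Let $\tilde u:\widetilde\Sigma\to\Hyp^d$ be the pull-back of $u$ to the universal cover of $M_N$. It is a locally finite $n$-cycle, so it bounds a locally finite $d$-chain. The multiplicity $w$ of this chain is locally constant off the image of $\tilde u$. It takes a constant value $w_A$ on $A'$ and the support of $d\beta$, and a constant value $w_B$ on $B'$ and the support of $d\alpha$. The intersection number computed above gives $w_B-w_A=\pm\delta$. By Stokes' theorem,
\[
\int_\Sigma u^*\alpha\wedge u^*\beta=\int_{\Hyp^d}w\,d(\alpha\wedge\beta)
=w_B\int_{\Hyp^d}d\alpha\wedge\beta+(-1)^pw_A\int_{\Hyp^d}\alpha\wedge d\beta .
\]
Since $\int_{\Hyp^d}d(\alpha\wedge\beta)=0$, equation \eqref{lk} yields
\begin{equation}\label{cup}
\int_\Sigma u^*\alpha\wedge u^*\beta=(w_B-w_A)\int_{\Hyp^d}d\alpha\wedge\beta=\pm\delta\neq0 .
\end{equation}

\smallskip
\emph{Conclusion.}
By \eqref{cup}, the class $[u^*\alpha]\in H^p(\Sigma;\R)$ is non-zero. Every class in $H^q(M_N;\R)$ has a representative vanishing on the support of $\alpha$, because $\Omega$ is a ball. So $[u^*\alpha]$ pairs to zero with all of $u^*H^q(M_N;\R)$.

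On the other hand, $M_N$ is homotopy equivalent to $N$, and $\delta\neq0$. By Poincar\'e duality on $N$, the pull-back of any non-zero class in $H^p(M_N;\R)$ pairs non-trivially with some element of $u^*H^q(M_N;\R)$. Hence $u^*$ is injective on $H^p(M_N;\R)$, and its image does not contain $[u^*\alpha]$. This proves that $b_p(\Sigma)>b_p(N)$.

The ball $\Omega$ also embeds in every finite cover of $M_N$. So the same argument applies to every connected finite cover of $N$.\qed

\section{Future research}

Our proof needs $p,q\geq2$, and so it gives nothing for $d=4$. In that dimension a closed aspherical incompressible hypersurface of a closed hyperbolic manifold is itself hyperbolic, by geometrization. We leave this case open.

\begin{question}
Is every incompressible immersion of a closed hyperbolic $3$-manifold into a closed hyperbolic $4$-manifold homotopic to a minimal immersion?
\end{question}

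We also do not claim that the manifolds $N$ of Theorem \ref{main} carry hyperbolic metrics. This suggests a narrower form of Question \ref{q}.

\begin{question}
Let $n\geq3$, and deform a torsion-free cocompact lattice of $\mathrm{SO}(n,1)$ through convex cocompact subgroups of $\mathrm{SO}(n+1,1)$. Does the resulting quotient of $\Hyp^{n+1}$ always contain a closed minimal hypersurface whose inclusion is a homotopy equivalence?
\end{question}

\end{document}
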